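# Which Graph Properties Can Be Decided in a Stream? A Classification via a Streaming Rewiring Lemma

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask **which graph properties can be decided exactly** with little memory and few passes over a stream of edges, and we answer the question for all properties of bounded-degree graphs. Up to polynomial factors, the least possible product of passes and space equals the depth of a deterministic decision tree with three operations: count the edges, list the neighbors of a vertex, and find a vertex whose degree lies outside a given residue class. Up to the same factors, quantum memory does not help and edge deletions do not hurt.

We also prove two general lower bounds with explicit exponents for $p$ passes and $s$ bits of space. Every non-constant property of $d$-regular graphs needs $ps\ge n^{1/4}/d^{O(1)}$. On graphs of arbitrary degree, every monotone property needs $ps=\Omega((m_0-m_1)/n)$, where $m_0$ is the largest number of edges in a graph without the property and $m_1$ is the smallest in a graph with it. The second bound is optimal up to a logarithmic factor.

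The main tool is a **streaming rewiring lemma**: among many disjoint local changes that preserve the degrees of a graph, only a few can affect a property that has a cheap streaming algorithm. The lemma is false for two-party protocols. We prove it using three players, representations of alternating groups, and Huang's sensitivity theorem.

## 1 Introduction

Suppose the edges of an $n$-vertex graph arrive in an arbitrary order, and we may read them $n^{o(1)}$ times while keeping $n^{o(1)}$ bits. What can we decide about the graph? We can count its edges. With a fingerprint, we can check whether it is regular, or whether all its degrees are even. We can even check whether it has exactly two vertices of odd degree and these two have a common neighbor. But we cannot decide whether it is connected or bipartite. Where is the boundary?

Lower bounds for this question have mostly been proved for one property or one family at a time. Examples are connectivity [HRR98, SW15, Zha26], being a complete binary tree [KMTWZ22], and containing a fixed subgraph, where the patterns needing quadratic space were recently determined [STTW26]. Classification theorems exist for frequency statistics [BO10, BCWY16] and for approximating constraint satisfaction problems [FMW25, FMW26].

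For arbitrary graph properties, the closest result we know is due to Feigenbaum, Kannan, McGregor, Suri, and Zhang [FKMSZ08]. They call a property *balanced* if, for some graph and some vertex $u$, adding an edge $uv$ gives the property for $\Omega(n)$ choices of $v$ and fails to give it for $\Omega(n)$ others. They show that balanced properties need $\Omega(n)$ space. This criterion is limited to one pass, is not a necessary condition for hardness, and never applies to a property of regular graphs.

This paper gives a criterion that is **both necessary and sufficient**. It covers every property of bounded-degree graphs and any number of passes. Throughout, a *property* is a total Boolean function that is invariant under isomorphism, and the *cost* of a $p$-pass $s$-space algorithm is $ps$.

### 1.1 A Classification for Bounded-Degree Graphs

Consider the following queries to a graph on $[n]$ with maximum degree at most $\Delta$:

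- $\mathsf{Count}$ returns the number of edges.
- $\mathsf{Nbr}(v)$ returns the neighbors of $v$.
- $\mathsf{Next}(v,a,q)$, for $0\le v\le n$ and $1\le q\le\Delta+1$, returns the smallest $u>v$ with $\deg(u)\not\equiv a \pmod q$, or reports that there is none.

Let $D(f)$ be the least depth of a deterministic decision tree that computes $f$ with these queries. Each query is easy to answer in a stream. We show that nothing else is needed.

> **Result 1.** For every property $f$ of graphs with maximum degree at most $\Delta$, the randomized streaming cost of $f$, its quantum streaming cost, and $D(f)$ are polynomially related, up to factors $\mathrm{poly}(\Delta,\log n)$.

For $\Delta=n^{o(1)}$, a property therefore has cost $n^{o(1)}$ if and only if $D(f)=n^{o(1)}$. The matching algorithm is an adaptive linear sketch, so it also handles deletions. For comparison with the quantum statement, exponential quantum advantages are known for one-pass approximation problems [KPV24].

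The proof also shows how weak cheap properties are on typical inputs. If two graphs have the same number of edges, and each has many vertices of each of two consecutive degrees, then no cheap property separates them (Corollary 4.6).

### 1.2 Lower Bounds for Regular Graphs and for Monotone Properties

On regular graphs, $\mathsf{Count}$ and $\mathsf{Next}$ reveal nothing, and so every property should be hard. We prove this with an explicit exponent.

> **Result 2.** Every non-constant property of $d$-regular graphs has cost at least $n^{1/4}/d^{O(1)}$, even for quantum algorithms.

Our next result has no restriction on degrees. In the adjacency-matrix model, the work on the Aanderaa–Karp–Rosenberg conjectures shows that all non-constant monotone properties need many queries [RV76, ABKRT21, Sun26]. Streams have an obvious exception, namely having at least $m$ edges. We show that all exceptions are close to this one. For a non-constant increasing property $f$, let $m_1$ be the fewest edges in a graph with $f=1$, and let $m_0$ be the most edges in a graph with $f=0$.

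> **Result 3.** Every non-constant monotone graph property has randomized cost $\Omega((m_0-m_1)/n)$. As a function of $m_0-m_1$ and $n$, this is optimal up to a factor $O(\log n)$.

The classification of non-monotone properties of graphs with unrestricted degrees remains open.

### 1.3 Streaming Rewiring Lemma

Reductions from two-party communication cannot prove Results 1 and 2. Split the edges of a $2$-regular graph between two players, and ask whether the graph is a union of triangles. The answer is yes exactly when two conditions hold. First, each player sees only triangles, two-edge paths, and single edges. Second, the pairs that close one player's paths are precisely the other player's single edges. Two equality tests check this, whatever the partition. Yet Result 2 says that the property is hard in a stream.

The following statement gets past this obstacle.

> **Result 4.** Suppose $f$ has cost $w$ on graphs with maximum degree at most $\Delta$. Take any such graph and any vertex-disjoint modifications of it, each involving at most $r$ vertices and preserving the multiset of degrees. At most $(r\Delta w)^{O(1)}$ of them change $f$.

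We start with a modification that permutes the edges of an induced matching. One player relabels the left side, a second holds the matching, and a third relabels the right side. Up to isomorphism, the graph depends only on the product of their three permutations. Alternating groups have no nontrivial one-dimensional representations. As a result, the part of the acceptance probability that depends jointly on $\ell$ such products decays exponentially in $\ell$. This gives a low-degree approximation and hence small sensitivity. We then write any modification as a sequence of these permutations. Huang's theorem lets us pay only a polynomial factor in the length of the sequence.

Several ingredients come from earlier work. Encoding a group product by chained matchings under random labels is used in the streaming lower bounds of [AN21, AS23]. The decay estimate is the mixing argument for quasirandom groups [Gow08]; see [GV19] for its use in communication complexity. Passing from a protocol to a low-degree polynomial follows [Raz03, She11]. Huang's theorem was carried over to permutations and perfect matchings in [DFLLV21]. Our route from sensitivity to certificates and decision trees adapts the classical one [Nis91, BdW02].

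## 2 Notation and Preliminaries

**Notation.** Graphs are simple, have vertex set $[n]$ unless stated otherwise, and are identified with their edge sets. We write $e(G)$ for the number of edges and $N_G[W]$ for the closed neighborhood of $W$. The set of graphs with maximum degree at most $\Delta\ge1$ is denoted by $\mathcal G$. Two graphs *agree on* $X$ if each vertex of $X$ has the same neighbors in both. To *hand* an edge $uy$ from $u$ to $x$ is to replace it by $xy$. All implicit constants are absolute.

A ball of radius $c$ in a graph of $\mathcal G$ has at most $(\Delta+1)^c$ vertices. Hence, from $t$ disjoint sets of size at most $r$, we can greedily select $t/(r(\Delta+1)^c)$ that are pairwise at distance more than $c$. We call this *thinning*.

**Streaming algorithms.** Each edge appears once in the stream. A $p$-pass $s$-space algorithm keeps $s$ bits or qubits, initially zero. On reading an edge, it applies an arbitrary map or quantum channel to its memory. This operation may depend on the edge, its position, the pass number, and a random string that is drawn once and costs no space. A final two-outcome measurement gives the output. For every graph and every order, the error probability must be at most $1/3$. We write $w=ps$ and assume $w\ge2$. Lower bounds below hold for quantum algorithms unless stated otherwise.

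**Known results.** In *unique disjointness*, two players hold $A,B\subseteq[t]$ with $|A\cap B|\le1$ and must determine $|A\cap B|$.

**Fact 2.1** ([KS92, Raz92, Raz03]; see also [She14]). *With shared randomness and error $1/3$, unique disjointness needs $\Omega(t)$ bits or $\Omega(\sqrt t)$ qubits of communication.*

If each of two players builds one part of a stream, they can run an algorithm of cost $w$ by exchanging at most $2w$ bits or qubits.

For $g:\{0,1\}^N\to\{0,1\}$, let $\mathrm{sens}(g)$ and $\mathrm{bs}(g)$ be its sensitivity and block sensitivity.

**Fact 2.2.**
1. *If a real polynomial of degree $\ell$ approximates $g$ pointwise within $2/5$, then $\mathrm{sens}(g)=O(\ell^2)$* [NS94].
2. *We have $\mathrm{bs}(g)\le2\,\mathrm{sens}(g)^4$* [Hua19].
3. *Every input has at most $\mathrm{sens}(g)\,\mathrm{bs}(g)\le2\,\mathrm{sens}(g)^5$ coordinates whose values force the value of $g$* [Nis91].

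**Fact 2.3.** *A sequence with entries in $\{0,\dots,\Delta\}$ and even sum at least $2\Delta^2$ is the degree sequence of a simple graph.*

This follows from the Erdős–Gallai criterion [EG60], which requires $\sum_{i\le k}d_i\le k(k-1)+\sum_{i>k}\min(d_i,k)$ for all $k$, with the entries in decreasing order. The left side is at most $k\Delta$. If $k>\Delta$, then $k(k-1)\ge k\Delta$. If $k\le\Delta$, the last sum is at least $(k/\Delta)(2\Delta^2-k\Delta)\ge k\Delta$.

## 3 Streaming Rewiring Lemma

In this section and the next, fix a property $f:\mathcal G\to\{0,1\}$ and an algorithm of cost $w$ for it.

**Definition 3.1 (Edits).** An *edit* of $G$ is a triple $(G,W,G')$ in which $G,G'\in\mathcal G$ differ only on pairs inside $W$. Its *site* is $W$ and its *size* is $|W|$. It is *sensitive* if $f(G)\ne f(G')$, and *neutral* if $G$ and $G'$ have the same multiset of degrees. A class of edits is *$T$-quiet* if no graph has more than $T$ sensitive edits from the class with pairwise disjoint sites.

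Edits with disjoint sites can be applied together in any combination, and the result stays in $\mathcal G$. The union of a $T$-quiet class and a $T'$-quiet class is $(T+T')$-quiet. The following theorem formalizes Result 4.

**Theorem 1 (Streaming Rewiring Lemma).** *The neutral edits of size at most $r$ are $(r\Delta w)^{O(1)}$-quiet.*

We first treat a special kind of edit. We then show that these edits generate all degree-preserving ones, and that quietness survives composition.

### 3.1 Permuting an Induced Matching

An edit $(G,W,G')$ is a *rematching* if $|W|=2k\ge10$ and both $G[W]$ and $G'[W]$ are perfect matchings of $W$. It is *even* if the vertices of $W$ can be named so that $G[W]=\{a_ib_i\}_{i\le k}$ and $G'[W]=\{a_ib_{\gamma(i)}\}_{i\le k}$ for some $\gamma$ in the alternating group $A_k$.

**Lemma 3.2.** *There is $T_0=O(w^2)$ such that no graph has more than $T_0$ sensitive even rematchings whose sites are pairwise disjoint and non-adjacent.*

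*Proof.* Take $t$ such edits of $G$. Let the $j$-th have vertices $a_{j,i},b_{j,i}$ and permutation $\gamma_j\in A_{k_j}$. Put $\Gamma=\prod_jA_{k_j}$. For $u\in\Gamma$, let $G_u$ be $G$ with the matching in each site $j$ replaced by $\{a_{j,i}b_{j,u_j(i)}\}_i$.

Call an edge of $G$ *outer* if it does not lie inside a site. An outer edge has at most one endpoint in the union of the sites. For $x,y,z\in\Gamma$, form a stream with three segments:

1. the outer edges with no $b$-endpoint, after renaming each $a_{j,i}$ to $a_{j,x_j(i)}$;
2. the edges $a_{j,i}b_{j,y_j(i)}$;
3. the remaining outer edges, after renaming each $b_{j,i}$ to $b_{j,z_j^{-1}(i)}$.

Undoing both renamings turns the streamed graph into $G_{zyx}$. Let $P(x,y,z)$ be the probability that the algorithm accepts, and define
$$F(u)=\mathbb E\,[P(x,y,z)\mid zyx=u]$$
for uniform $x,y,z$. Since $f$ is invariant, $|F(u)-f(G_u)|\le1/3$ for every $u$.

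Fix the random string. In each pass, each segment acts on the memory by a channel that depends on only one of $x,y,z$. In the basis of matrix units, a channel is a $4^s\times4^s$ matrix with entries of modulus at most one. Expand the product of the $3p$ channels and apply the final measurement. This writes $P$ as a sum of at most $2^{6w}$ products $\phi(x)\chi(y)\psi(z)$, with $|\phi|,|\chi|,|\psi|\le1$.

For an irreducible unitary representation $\rho$ of $\Gamma$ with dimension $d_\rho$, let $\hat\phi(\rho)=\mathbb E_x[\phi(x)\rho(x)]$. By Fourier inversion, one product contributes
$$\sum_\rho d_\rho\operatorname{tr}\!\big(\hat\psi(\rho)\hat\chi(\rho)\hat\phi(\rho)\rho(u)^{-1}\big)\tag{1}$$
to $F(u)$. Parseval's identity gives $\sum_\rho d_\rho\|\hat\phi(\rho)\|_{\rm HS}^2\le1$, and the same holds for $\chi$ and $\psi$. In particular, $\|\hat\psi(\rho)\|_{\rm op}\le d_\rho^{-1/2}$.

Each $\rho$ is a tensor product of irreducible representations of the groups $A_{k_j}$. Its *weight* is the number of nontrivial factors. As $k_j\ge5$, these groups are perfect, so each nontrivial factor has dimension at least two. By Cauchy–Schwarz, the terms of weight more than $\ell$ in (1) have total modulus at most
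$$2^{-\ell/2}\sum_\rho d_\rho\|\hat\chi(\rho)\|_{\rm HS}\|\hat\phi(\rho)\|_{\rm HS}\le2^{-\ell/2}.$$
Each remaining term depends on at most $\ell$ coordinates of $u$.

Set $\ell=12w+8$, sum over all products, and average over the random string. We find that $F$ is within $1/16$ of a sum of functions that each depend on at most $\ell$ coordinates.

Now restrict to $u_j=\gamma_j^{\xi_j}$ for $\xi\in\{0,1\}^t$, and take real parts. The function $g(\xi)=f(G_u)$ is then within $1/3+1/16<2/5$ of a polynomial of degree at most $\ell$. Its sensitivity at zero is $t$, so Fact 2.2 gives $t=O(w^2)$. ∎

### 3.2 Routing Through Spare Edges

**Lemma 3.3.** *Let $(G,W,G')$ preserve the degree of every vertex. Suppose $U$ is disjoint from and non-adjacent to $W$, and $G[U]$ is a perfect matching with at least $\Delta|W|+5$ edges. Then at most $15\Delta^2$ even rematchings, with sites inside $W\cup U$, transform $G$ into $G'$.*

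*Proof.* We first show that any rematching is a sequence of at most three even ones on the same site. The union of two perfect matchings is bipartite, so they differ by a permutation of one side. If it is even, one step suffices. Otherwise, one even step leaves only a replacement of two edges $ab,cd$ by $ad,bc$. Carry this out as
$$\{ab,cd\}\to\{ac,bd\}\to\{ad,bc\}.$$
In the first of these steps, also exchange the endpoints of two other matching edges, and in the second exchange them back. Each step is then a product of two transpositions under a suitable naming, so it is even.

It remains to transform $G$ into $G'$ by $4\Delta^2+1$ rematchings. Reserve five edges of $G[U]$ and include them in every site, so that all sites are large enough.

*Removing old edges.* Greedily partition $G\setminus G'$ into at most $2\Delta^2$ matchings that are induced in $G$. Assign to each $uv\in G\setminus G'$ its own unreserved edge $xy$ of $G[U]$. For one class at a time, replace each pair $uv,xy$ by $ux,vy$. This is a rematching, because the current graph on $W$ is a subgraph of $G[W]$, and an unused edge of $U$ has no neighbors in $W\cup U$ besides its endpoints.

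After this phase, the graph on $W$ is $(G\cap G')[W]$. Each $u\in W$ has $\deg_{G\setminus G'}(u)=\deg_{G'\setminus G}(u)$ neighbors in $U$. Each vertex of $U$ has exactly one neighbor in $W\cup U$.

*Adding new edges.* Partition $G'\setminus G$ into at most $2\Delta^2$ matchings that are induced in $G'$. Process one class at a time. For each $uv$ in the class, choose current neighbors $x,y\in U$ of $u,v$, and replace $ux,vy$ by $uv,xy$. This is a rematching, because the current graph on $W$ is a subgraph of $G'[W]$ that does not yet contain the class.

Now the graph on $W$ is $G'[W]$, there are no edges between $W$ and $U$, and $U$ induces a perfect matching. One more rematching restores $G[U]$. ∎

### 3.3 Composing Quiet Edits

A class of edits is *reversible* if it is closed under exchanging $G$ and $G'$. It is *local* if membership depends only on $W$ and on the edges of $G$ and $G'$ that meet $W$. Even rematchings and neutral edits, with any size bound, have both properties.

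**Lemma 3.4.** *Let $\mathcal C$ be local, reversible, and $T$-quiet. Let $\mathcal C^L$ consist of the edits $(G,W,G')$ that can be performed by at most $L$ successive edits from $\mathcal C$ with sites inside $W$. Then $\mathcal C^L$ is $2(LT)^4$-quiet.*

*Proof.* Take $t$ sensitive edits of $G$ from $\mathcal C^L$ with disjoint sites. Each site has a sequence of states $0,\dots,L$, where we repeat the last state if necessary. For $y_1,\dots,y_t\in\{0,1\}^L$, let $g(y_1,\dots,y_t)$ be the value of $f$ when the state of site $j$ is the Hamming weight of $y_j$.

By locality and reversibility, flipping a bit of $y_j$ either does nothing or applies an edit from $\mathcal C$ inside site $j$. So at every input, at most $T$ blocks contain a sensitive bit, and $\mathrm{sens}(g)\le LT$. At the all-zero input, flipping any one whole block changes $g$. Hence $t\le\mathrm{bs}(g)\le2(LT)^4$. ∎

*Proof of Theorem 1.* Consider first the edits that preserve every vertex's degree. Put $h=\Delta r+5$. Let $\mathcal C$ be the class of even rematchings of size at most $r+2h$. By thinning and Lemma 3.2, it is $(r\Delta w)^{O(1)}$-quiet. By Lemma 3.4, $\mathcal C^{15\Delta^2}$ is $T$-quiet for some $T=(r\Delta w)^{O(1)}$.

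Suppose $G$ has more than $(T+1)(r+2h)\Delta(\Delta+1)$ sensitive degree-preserving edits of size at most $r$ on disjoint sites. Each site contains an edge, so $G$ has at least that many edges. Keep $T+1$ of the sites. Greedily choose $h$ spare edges for each, at distance at least two from one another and from all kept sites. This is possible because each used vertex excludes at most $\Delta(\Delta+1)$ edges. Enlarge each kept site by its spare edges. By Lemma 3.3, we obtain $T+1$ sensitive edits from $\mathcal C^{15\Delta^2}$ on disjoint sites, a contradiction.

Now let $(G,W,G')$ be neutral. Some permutation $\pi$ of $W$ gives every vertex the same degree in $\pi G'$ as in $G$. Then $(G,N_G[W],\pi G')$ is a degree-preserving edit of size at most $r(\Delta+1)$, and $f(\pi G')=f(G')$. Thinning makes the sets $N_G[W]$ disjoint, so the first case applies. ∎

## 4 The Classification for Bounded-Degree Graphs

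The following theorem formalizes Result 1.

**Theorem 2.** *Let $f:\mathcal G\to\{0,1\}$ be a property.*
1. *If $f$ has a randomized or quantum algorithm of cost $w$, then $D(f)\le(\Delta w)^{O(1)}$.*
2. *The property $f$ has a randomized algorithm of cost $((D(f)+1)\Delta\log n)^{O(1)}$, which also works with edge deletions.*

Part 2 is proved in Appendix A. This section proves part 1.

Write $G\equiv_qH$ if $e(G)=e(H)$ and $\deg_G(v)\equiv\deg_H(v)\pmod q$ for every $v$. For a nonempty $S\subseteq\{0,\dots,\Delta\}$, let $q(S)$ be the greatest common divisor of the differences of its elements. If $S$ is a singleton, set $q(S)=\Delta+1$. A graph is *$(K,q)$-rich* if, for some $S$ with $q(S)=q$, it has at least $K$ vertices of each degree in $S$.

### 4.1 The High Level Plan

**Step one: changing degrees.** Theorem 1 concerns edits that keep the multiset of degrees. In a rich graph, we extend it to edits that keep only the edge count and the degrees modulo $q$.

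**Step two: small certificates.** We deduce that, within its $\equiv_q$-class, the value of $f$ on a rich graph is forced by the neighborhoods of a few vertices.

**Step three: opposite certificates meet.** If certificates for different values were far apart, we could place both in one graph.

The decision tree will use $\mathsf{Count}$ and $\mathsf{Next}$ to identify a suitable class, and then use $\mathsf{Nbr}$ to query certificates.

### 4.2 Step One: Changing Degrees

A *transfer* involves four vertices $u,x,v,v'$ with pairwise disjoint closed neighborhoods, whose union is its site. It hands some edges from $u$ to $x$, or some edges from $x$ to $u$. The other two vertices are *witnesses*: we require $\deg(v)=\deg_G(u)$ and $\deg(v')=\deg_{G'}(u)$. Transfers form a local class. The class is also reversible, since the four closed neighborhoods remain disjoint with the same union, and the witnesses can exchange roles.

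**Lemma 4.1.** *Transfers are $(\Delta w)^{O(1)}$-quiet.*

*Proof.* Consider one transfer, and put $a=\deg_G(u)$, $b=\deg_{G'}(u)$, and $c=\deg_G(x)$. Define two operations on $G'$. Operation $\alpha$ undoes the transfer. Operation $\beta$ hands $|c-b|$ edges between $x$ and $v'$ so that $v'$ gets degree $c$.

If $c>b$, then $\beta$ takes its edges from those that $x$ has in both $G$ and $G'$. There are $\min(c,a+c-b)\ge c-b$ such edges. If $c\le b$, it takes edges of $v'$. In both cases, $\alpha$ and $\beta$ change disjoint sets of pairs. The degrees of $(u,x,v')$ are as follows.

| Operations applied | Degrees |
|---|---|
| neither (this is $G'$) | $(b,\ a+c-b,\ b)$ |
| $\alpha$ only (this is $G$) | $(a,c,b)$ |
| $\beta$ only | $(b,a,c)$ |
| both | $(a,b,c)$ |

Call the last three states *good*. Any two good states differ by a neutral edit of size at most $4\Delta+4$.

Take $t$ sensitive transfers of $G$ on disjoint sites. Encode the good states of each site by two bits, using any surjection that sends $00$ to the state in $G$. By Theorem 1, the value of $f$ is a function of these bits with sensitivity $(\Delta w)^{O(1)}$. The same is true when one site $j$ is fixed in its transferred state. Apply Fact 2.2(3) at the all-zero inputs. We get $M=(\Delta w)^{O(1)}$ and sets $J_0\subseteq[t]$ and $J_j\subseteq[t]\setminus\{j\}$, each of size at most $M$, with these properties:

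- If all sites are good and those in $J_0$ are as in $G$, then $f$ equals $f(G)$.
- If site $j$ is transferred, all others are good, and those in $J_j$ are as in $G$, then $f$ differs from $f(G)$.

Consider the graph on $[t]\setminus J_0$ that joins each $j$ to the members of $J_j$. Its average degree is at most $2M$, so it has an independent set $I$ with $|I|\ge(t-M)/(2M+1)$. Leave all sites outside $I$ as in $G$.

Given $A,B\subseteq I$, the first player applies $\alpha$ at the sites in $I\setminus A$, and the second applies $\beta$ at the sites in $I\setminus B$. The second player streams the edges among the pairs controlled by the operations $\beta$, and the first streams all other edges. The transferred sites are exactly those in $A\cap B$. Thus $f$ solves unique disjointness on $I$, and Fact 2.1 gives $|I|=O(w^2)$. ∎

**Lemma 4.2.** *There is an increasing bound $T(r)=(r\Delta w)^{O(1)}$ with the following property. A $(T(r),q)$-rich graph $G$ has at most $T(r)$ sensitive edits $(G,W,G')$ with $G'\equiv_qG$, size at most $r$, and pairwise disjoint sites.*

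*Proof.* If $q=\Delta+1$, these edits preserve all degrees, and Theorem 1 applies. Otherwise, let $S=\{\sigma_0<\dots<\sigma_k\}$ witness richness, and put $\delta_i=\sigma_i-\sigma_{i-1}$. Then $\gcd(\delta_1,\dots,\delta_k)=q$ and $\sum_i\delta_i\le\Delta$.

We start with an observation about walks. Suppose $c,c'\in\{0,\dots,\Delta\}$ and $c'-c=\sum_iz_i\delta_i$ with integers $z_i$. Take $|z_i|$ steps equal to $\operatorname{sign}(z_i)\delta_i$ for each $i$. These steps can be ordered so that the walk from $c$ stays in $[0,\Delta]$. Indeed, while steps $+\delta_i$ and $-\delta_j$ both remain, one of them is feasible, since $i\ne j$ and $\delta_i+\delta_j\le\Delta$. Once only one sign remains, the walk moves monotonically to $c'$.

Choose $z$ with $\sum_iz_i\delta_i=q$ and $\|z\|_1$ minimal. The corresponding walk from $0$ to $q$ repeats no point, so $\|z\|_1\le\Delta$.

Consider an edit as in the statement. Write $\deg_{G'}(x)-\deg_G(x)=\lambda_xq$ for $x\in W$. Then $|\lambda_x|\le\Delta$ and $\sum_x\lambda_x=0$. For each $x\in W$ in turn, move its degree along a feasible walk for $\lambda_xz$. There are at most $r\Delta^2$ steps in total.

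Each step uses three *fresh* vertices, chosen in advance at distance at least three in $G$ from $W$ and from all other fresh vertices. For a step $+\delta_i$, a fresh vertex of degree $\sigma_i$ hands $\delta_i$ edges to $x$. For a step $-\delta_i$, the vertex $x$ hands $\delta_i$ edges to a fresh vertex of degree $\sigma_{i-1}$. Two more fresh vertices, of degrees $\sigma_{i-1}$ and $\sigma_i$, are the witnesses. Earlier steps change no pair that meets the closed neighborhood of an unused fresh vertex. Hence each step is a transfer.

At the end, the vertices of $W$ have their degrees from $G'$. Since $\sum_x\lambda_xz=0$, equally many fresh vertices have moved from $\sigma_i$ to $\sigma_{i-1}$ as in the opposite direction. So the current graph has the same multiset of degrees as $G'$, and one neutral edit reaches $G'$.

All of this takes place inside the closed neighborhood $W^+$ of $W$ and the fresh vertices. Its size is at most $r^+=(r+3r\Delta^2)(\Delta+1)$. Let $\mathcal C$ consist of the transfers and the neutral edits of size at most $r^+$. We have shown that $(G,W^+,G')\in\mathcal C^{r\Delta^2+1}$. By Theorem 1 and Lemmas 3.4 and 4.1, this class is $T'$-quiet for some $T'=(r\Delta w)^{O(1)}$.

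Finally, let $T(r)$ be a sufficiently large polynomial, and suppose the lemma fails. By thinning, keep $T'+1$ sites pairwise at distance at least three. By richness, we can greedily choose all their fresh vertices at distance at least three from each other and from all kept sites. The sets $W^+$ are then disjoint, contradicting $T'$-quietness. ∎

### 4.3 Step Two: Small Certificates

Fix $q$. A set $X$ is a *certificate* for $G$ if $f(H)=f(G)$ for every $H\in\mathcal G$ that satisfies $H\equiv_qG$ and agrees with $G$ on $X$.

**Lemma 4.3.** *There are $K_0\le C=(\Delta w)^{O(1)}$, independent of $q$, such that every $(K_0,q)$-rich graph has a certificate of size at most $C$.*

We need to know that a graph far from $G$ can move closer to $G$ in many places. For $H\equiv_qG$, let $Z(H)$ be the set of vertices whose neighborhoods differ in $G$ and $H$. Define
$$\Phi(H)=|H\setminus G|+\sum_v|\deg_H(v)-\deg_G(v)|,\qquad \kappa=(2\Delta+1)^4.$$

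**Claim 4.4.** *Let $B\subseteq[n]$ satisfy $|Z(H)|>(\Delta+2)\kappa^2(|B|+1)$. Then there is an edit $(H,W,H')$ with $W\subseteq Z(H)\setminus B$, $|W|\le\Delta+6$, $H'\equiv_qH$, and $\Phi(H')<\Phi(H)$.*

*Proof.* Call two vertices *far* if their distance in $G\cup H$ exceeds four. Each vertex is far from all but at most $\kappa$ vertices. Let $Z^+$ and $Z^-$ be the sets of vertices whose degrees are larger and smaller, respectively, in $H$ than in $G$. Since the degree sums are equal, their sizes are within a factor $\Delta$ of each other.

*Case 1: both sets have more than $\kappa(|B|+1)$ vertices.* Choose $u\in Z^+$ and $x\in Z^-$ far from $B$ and from each other. The degree differences at $u$ and $x$ are at least $q$ in absolute value. Hand $q$ edges of $H\setminus G$ from $u$ to $x$. The result is simple and has maximum degree at most $\Delta$. The first term of $\Phi$ does not increase, and the second decreases by $2q$.

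*Case 2: otherwise.* The set $B'=B\cup Z^+\cup Z^-$ satisfies $|B'|+1\le(\Delta+2)\kappa(|B|+1)$. So we can choose $u,a\in Z(H)$ far from $B'$ and from each other. Every vertex of $Z(H)\setminus B'$ meets both $G\setminus H$ and $H\setminus G$. Thus there are edges
$$uv\in G\setminus H\qquad\text{and}\qquad ux,\ vy,\ ab\in H\setminus G,$$
where possibly $x=y$. Replace $ux,vy,ab$ by $uv,xa,yb$. Since $u$ and $a$ are far, the three new pairs are distinct non-edges of $H$. All degrees are preserved, and $|H\setminus G|$ decreases.

In both cases, every vertex involved is an endpoint of an edge of $G\triangle H$ and lies outside $B$. ∎

*Proof of Lemma 4.3.* Set
$$r_1=\Delta+6,\qquad r_2=(\Delta+2)\kappa^2\big(r_1T(r_1)+1\big),\qquad K_0=T(r_2).$$
Let $S$ witness that $G$ is $(K_0,q)$-rich. Start with a set $X$ consisting of $K_0$ vertices of each degree in $S$.

Suppose $X$ is not a certificate. Among all $H\equiv_qG$ that agree with $G$ on $X$ and have $f(H)\ne f(G)$, choose one that minimizes $\Phi$. This $H$ is $(K_0,q)$-rich, and $Z(H)$ is disjoint from $X$.

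Any edit supplied by Claim 4.4 preserves agreement on $X$, so it is sensitive by the minimality of $H$. If $|Z(H)|>r_2$, we can apply the claim to $H$ a total of $T(r_1)+1$ times, each time with $B$ the union of the previous sites. This contradicts Lemma 4.2. Therefore $|Z(H)|\le r_2$.

Thus $(G,Z(H),H)$ is a sensitive edit of size at most $r_2$ whose site avoids $X$. Add this site to $X$ and repeat. By Lemma 4.2, there are at most $T(r_2)$ repetitions. We can take $C=(\Delta+1+r_2)K_0$. ∎

### 4.4 Step Three: Opposite Certificates Meet

**Lemma 4.5.** *Let $H_0\equiv_qH_1$ agree on a set $Q$ and satisfy $f(H_0)\ne f(H_1)$. Let $X_0,X_1$ be certificates for them of size at most $C$. Suppose their $\equiv_q$-class contains a $(K,q)$-rich graph with at least $K$ edges, where $K\ge(\Delta+1)^3(|Q|+2C)$. Then $N_{H_0}[X_0]$ and $N_{H_1}[X_1]$ share a vertex outside $Q$.*

*Proof.* Suppose not. Then the sets $V_i=N_{H_i}[X_i\setminus Q]\setminus Q$ are disjoint. We build a graph in the same class that agrees with $H_i$ on $X_i$ for both $i$, which is a contradiction.

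Put $X=Q\cup X_0\cup X_1$, $b=|Q|+2C$, and $m=e(H_0)$. Let $F_i$ be the set of edges of $H_i$ that meet $Q\cup X_i$, and let $F=F_0\cup F_1$.

If $v\notin V_1$, then every edge of $F_1$ at $v$ meets $Q$, and so it also belongs to $F_0$. Hence $N_F(v)\subseteq N_{H_0}(v)$, with equality when $v\in Q\cup X_0$. The symmetric statement holds for $v\notin V_0$. Since $Q\cup X_i$ avoids $V_{1-i}$, the graph $F$ agrees with $H_i$ on $Q\cup X_i$.

Set $d_v=\deg_{H_1}(v)$ for $v\in V_1$, and $d_v=\deg_{H_0}(v)$ otherwise. These numbers have the required residues modulo $q$. They also satisfy $d_v\ge\deg_F(v)$, with equality on $X$. The difference $\sum_vd_v-2m$ is a multiple of $q$ with absolute value at most $\Delta(\Delta+1)b$. We now make it zero.

If $q=\Delta+1$, it is zero already. Otherwise, consider
$$\sum_v\Big\lfloor\frac{\deg(v)}q\Big\rfloor\qquad\text{and}\qquad\sum_v\Big\lfloor\frac{\Delta-\deg(v)}q\Big\rfloor.$$
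Both sums are constant on the class, and both are at least $K$ on its rich member. So $H_0$ has at least $K/\Delta\ge(\Delta+1)^2b$ vertices of degree at least $q$, and at least that many of degree at most $\Delta-q$. At most $(\Delta+1)b$ vertices lie in $N_F[X]$. We can therefore reach $\sum_vd_v=2m$ by changing $d_v$ by $\pm q$ at distinct vertices outside $N_F[X]$, keeping all values in $[0,\Delta]$.

The numbers $d_v-\deg_F(v)$ for $v\notin X$ lie in $[0,\Delta]$. Their sum is the even number $2m-2|F|\ge2K-2\Delta b\ge2\Delta^2$. By Fact 2.3, they are the degrees of a simple graph on $[n]\setminus X$. Every edge of $F$ meets $X$, so the union of this graph with $F$ is simple. It is the graph we wanted. ∎

### 4.5 Putting Everything Together: Proof of Theorem 2

Put $C'=(\Delta+1)C$, $K=(\Delta+1)^3(C'^2+2C)$, and $k=(\Delta+1)K$. On input $G$, the decision tree works as follows.

**Small graphs.** Query $\mathsf{Count}$. If $e(G)<K$, find all non-isolated vertices using $\mathsf{Next}(\cdot,0,\Delta+1)$ and query their neighbors. If $n<k$, query every vertex. In either case, the whole graph is known.

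**Finding the class.** Otherwise, for every $0\le a<q\le\Delta+1$, list the first $k$ vertices with $\deg(v)\not\equiv a\pmod q$, or all of them if there are fewer. Let $Y$ be the union of these lists and $[k]$. Query the neighbors of every vertex in $Y$.

Let $S$ be the set of degrees that occur at least $K$ times in $Y$. It is nonempty because $|Y|\ge k$. Fix $q=q(S)$ and $a\in S$. Fewer than $k$ vertices of $Y$ have a degree outside $S$, so the list for $(a\bmod q,\,q)$ was complete. We now know every degree modulo $q$, and hence the $\equiv_q$-class of $G$. Moreover, $G$ is $(K,q)$-rich and has at least $K$ edges.

**Querying certificates.** Fix a certificate $X(H)$ of size at most $C$ for each $(K_0,q)$-rich graph $H$ in this class. Start with $Q=\emptyset$. Call such an $H$ a *candidate* if it agrees with $G$ on $Q$. The input $G$ is always a candidate.

If all candidates have the same value, output it. Otherwise, choose a candidate $H_1$ with $f(H_1)=1$, query all vertices of $N_{H_1}[X(H_1)]$, add them to $Q$, and repeat. Each round makes at most $C'$ queries.

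Suppose round $C'+1$ begins, and let $H_0$ be a candidate of value $0$ at that time. It was a candidate in every earlier round too. At the start of each of these $C'+1$ rounds we have $|Q|\le C'^2$. So by Lemma 4.5, each round queries a new vertex of $N_{H_0}[X(H_0)]$. This set has at most $C'$ vertices, a contradiction.

There are thus at most $C'$ rounds, and the total number of queries is $(\Delta w)^{O(1)}$. ∎

When no vertex has an exceptional residue, the last phase is unnecessary.

**Corollary 4.6.** *There is $K=(\Delta w)^{O(1)}$ with the following property. Let $G,H\in\mathcal G$ be $(K,q)$-rich with $e(G)=e(H)\ge K$, and suppose all degrees of both graphs lie in one residue class modulo $q$. Then $f(G)=f(H)$.*

*Proof.* Take $K$ as above, and certificates for $G$ and $H$ from Lemma 4.3. Since $n\ge K\ge2C'$, we can relabel $H$ and its certificate so that the closed neighborhoods of the two certificates are disjoint. We still have $G\equiv_qH$. Lemma 4.5 with $Q=\emptyset$ now rules out $f(G)\ne f(H)$. ∎

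For $q=1$, the condition on residues is vacuous. This gives the statement about consecutive degrees in Section 1.1.

**Optimality of Theorem 2?** The exponent in part 1 is large, and we have not tried to reduce it. The theorem concerns the product $ps$, and the simulation does not preserve the number of passes. The proof also uses that $f$ is total, so it does not apply to promise problems.

## 5 A Lower Bound for Every Property of Regular Graphs

We now formalize Result 2. Lemmas 3.2 and 3.3 use only relabelings and degree-preserving edits. They therefore hold, with $\Delta=d$, when $f$ is defined only on $d$-regular graphs.

**Theorem 3.** *If a non-constant property $f$ of $d$-regular graphs on $[n]$ has an algorithm of cost $w$, then $n\le d^{O(1)}w^4$.*

Here $d\ge2$, since otherwise all $d$-regular graphs on $[n]$ are isomorphic. Let $T=T_0=O(w^2)$ be the bound in Lemma 3.2. We first show that both values of $f$ occur near every graph. We then apply this to a graph with many identical components, where symmetry can replace Huang's theorem.

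**Lemma 5.1.** *For every $d$-regular $H$ and every $i\in\{0,1\}$, there is a $d$-regular $G$ with $f(G)=i$ and $|G\setminus H|\le d^{O(1)}T$.*

*Proof.* Call the edges of $G\setminus H$ *wrong*. Call a wrong edge *bad* if it lies on a cycle of length at most four in $G\cup H$. Among the graphs of value $i$, choose $G$ with the fewest wrong edges and, subject to this, the fewest bad edges.

If the bound fails, we can choose $5(T+1)$ wrong edges pairwise at distance at least ten in $G\cup H$. Divide them into groups of five. Consider one group, with edges $ux,a_1b_1,\dots,a_4b_4$. By regularity, there are edges $uv\in H\setminus G$ and $vy\in G\setminus H$.

Suppose $ux$ or $vy$ is bad, and call that edge $a_0b_0$. Replace the five edges $a_jb_j$ by $a_jb_{j+1}$, with indices modulo five. This is an even rematching, and it leaves the number of wrong edges unchanged. No cycle of length at most four uses a new edge. Indeed, the five old edges are far apart, so such a cycle would give a nonempty closed trail of length at most four in a $5$-cycle. Hence the number of bad edges decreases.

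Suppose neither edge is bad. Then $u,v,x,y$ are distinct and induce exactly the edges $ux,vy$ in $G$. Replace $ux,yv,a_1b_1$ by $uv,yb_1,a_1x$, and include the unchanged edges $a_2b_2,a_3b_3$ in the site. This is an even rematching, given by a $3$-cycle, and it decreases the number of wrong edges.

By the choice of $G$, all $T+1$ rematchings are sensitive. Their sites are disjoint and non-adjacent, contradicting Lemma 3.2. ∎

*Proof of Theorem 3.* Write $\mathsf K$ for the clique on $d+1$ vertices, and use sums for disjoint unions. Let $H$ consist of copies of $\mathsf K$ and one $d$-regular graph with between $d+1$ and $2d+1$ vertices. Such an $H$ exists because $nd$ is even.

Apply Lemma 5.1 to get $G_0,G_1$ with $f(G_i)=i$. Collect the exceptional part of $H$ and all cliques that meet an edge of $G_0\triangle H$ or $G_1\triangle H$. This shows that $G_i=R_i+N\mathsf K$, where $R_0,R_1$ are $d$-regular graphs on the same set of $r\le d^{O(1)}T$ vertices.

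We use the following consequence of Lemma 3.2.

> $(*)$ Suppose a graph contains $T+1$ disjoint copies of $J$, each a union of components, and an even rematching turns $J$ into $J'$. Then replacing one copy of $J$ by $J'$ preserves $f$.

Indeed, the $T+1$ possible replacements give isomorphic graphs, and they cannot all be sensitive.

Let $h=dr(d+1)+5$. Taking one edge from each of $h$ cliques supplies the spare edges for Lemma 3.3. So there are sequences of even rematchings
$$(r+h)\mathsf K\ \longrightarrow\ (d+1)R_0+h\mathsf K\qquad\text{and}\qquad R_0+h\mathsf K\ \longrightarrow\ R_1+h\mathsf K.$$
Call the second sequence $\mathcal P$. Follow the first sequence by $\mathcal P$, applied to one copy of $R_0$. This gives graphs $J_0,\dots,J_L$ with $J_0=(r+h)\mathsf K$ and $L\le30d^2$.

Suppose $N\ge(L+1)(T+1)(r+h)+h$. In each $G_i$, set aside $h$ cliques and form $(L+1)(T+1)$ copies of $J_0$ from the others. For $\ell=0,\dots,L-1$, convert all but $T+1$ of the copies of $J_\ell$ into $J_{\ell+1}$, one at a time. By $(*)$, this preserves $f$. We obtain
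$$f(R_0+h\mathsf K+E)=0\qquad\text{and}\qquad f(R_1+h\mathsf K+E)=1,$$
for one graph $E$ that contains $T+1$ copies of every $J_\ell$.

Every graph in $\mathcal P$ is a union of components of some $J_\ell$. So $(*)$ applies to each step of $\mathcal P$ in the presence of $E$. The two displayed values must then be equal, a contradiction. Hence $N\le d^{O(1)}T^2$, and $n=r+(d+1)N\le d^{O(1)}w^4$. ∎

**Optimality of Theorem 3?** Storing the graph costs $O(nd\log n)$. We do not know whether the exponent $1/4$ can be raised to $1$ for classical algorithms.

## 6 A Lower Bound for Every Monotone Property

In this section, $f$ is a non-constant increasing property of all graphs on $[n]$. The following theorem formalizes Result 3.

**Theorem 4.** *If $f$ has a randomized algorithm of cost $w$, then $m_0-m_1=O(wn)$. If it has a quantum algorithm of cost $w$, then $m_0-m_1=O(w^2n)$.*

Choose $\tau$ so that $2w$ bits or qubits do not suffice for unique disjointness on $[\tau]$. By Fact 2.1, we can take $\tau=O(w)$ or $\tau=O(w^2)$, respectively. We will show that $m_0-m_1<53\tau n$.

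Two players are enough here, because monotonicity lets us plant a symmetric piece in any graph. We use this piece to move almost all edges wherever we like. A second reduction then deals with the few vertices that remain.

### 6.1 Two Reductions

A *reservoir* in $G$ consists of $2\tau$ disjoint pairs of vertices, of which $\tau$ are edges and $\tau$ are non-edges. We require that the other pairs meeting these $4\tau$ vertices are either all edges or all non-edges.

**Lemma 6.1.** *Suppose $G$ has a reservoir. Let $e_1,\dots,e_\tau$ be edges and $e'_1,\dots,e'_\tau$ be non-edges, all disjoint from each other and from the reservoir. Then $f(G-e_j+e'_j)=f(G)$ for some $j$.*

*Proof.* Let $c_j$ and $c'_j$ be the edges and non-edges of the reservoir. Given $A,B\subseteq[\tau]$, let $\pi$ be an involution of the vertices that exchanges $e_j$ with $c_j$ and $e'_j$ with $c'_j$ for each $j\in A$, and fixes everything else. The first player streams $\pi(G\setminus\{e_j,c_j:j\in[\tau]\})$. For each $j$, the second player streams $e_j$, together with $c'_j$ if $j\in B$ and $c_j$ otherwise. The two edge sets are disjoint.

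Applying $\pi$ to their union gives $G$ with two kinds of changes. For $j\in A\cap B$, the edge $e_j$ is replaced by $e'_j$. For $j\in B\setminus A$, the edge $c_j$ is replaced by $c'_j$. Changes of the second kind preserve the isomorphism type. If the lemma failed, $f$ would therefore solve unique disjointness. ∎

For the second reduction, let $R$ be a clique or an independent set, and let $P_1,P_2$ be disjoint nonempty sets outside $R$. Suppose all vertices of $R$ have the same neighbors outside $R\cup P_1\cup P_2$. Suppose also that each is adjacent to all or none of $P_1$, and to all or none of $P_2$. Each vertex of $R$ then has a *type* in $\{0,1\}^2$.

**Lemma 6.2.** *Suppose $R$ has at least $\tau$ vertices of each of the types $10$, $01$, and $00$, or at least $\tau$ of each of the types $10$, $01$, and $11$. Then changing a pair of types $10,01$ into $11,00$ preserves $f$.*

*Proof.* With the rest of the graph fixed, its isomorphism type depends only on the multiset of types. Form $\tau$ disjoint triples, with types $(10,00,01)$ in the first case and $(01,11,10)$ in the second.

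For $j\in A$, the first player exchanges the first bits of the first two vertices in triple $j$. For $j\in B$, the second player exchanges the second bits of its last two vertices. The second player streams the edges between $R$ and $P_2$, and the first streams the others.

One exchange alone preserves the multiset of types. Both together give $(00,11,00)$ or $(11,00,11)$, which is the change in the statement. If this change affected $f$, the players could solve unique disjointness. ∎

### 6.2 Proof of Theorem 4

Suppose $m_0-m_1\ge53\tau n$, and put $k=6\tau$. A vertex is *universal* if it is adjacent to all others.

**Claim 6.3.**
1. *If $e(H)\ge m_1+12\tau n$, then making some $k$ vertices of $H$ universal gives a graph with $f=1$.*
2. *If $e(H)\le m_0-12\tau n$, then isolating some $k$ vertices of $H$ gives a graph with $f=0$.*

*Proof.* Take a graph with $f=1$ and $m_1$ edges. It has at least $53\tau n$ non-edges, so it has $2\tau$ disjoint ones. Add every pair that meets their vertices, except for $\tau$ of the chosen non-edges. This produces a graph with a reservoir, value $1$, and at most $m_1+4\tau n$ edges.

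Among all graphs with this reservoir, this number of edges, and value $1$, choose $G$ to minimize $|G\setminus H|$. Suppose $G\setminus H$ has $\tau$ disjoint edges $e_j$ that avoid the reservoir. We have $|H\setminus G|\ge8\tau n$. So we can greedily choose $\tau$ disjoint pairs $e'_j\in H\setminus G$ that avoid the reservoir and all $e_j$, since fewer than $8\tau$ vertices are excluded at each choice. Lemma 6.1 now contradicts the choice of $G$.

Thus $G\setminus H$ is covered by the $4\tau$ reservoir vertices and fewer than $2\tau$ others. Making a set of $k$ vertices containing these universal turns $H$ into a supergraph of $G$. This proves part 1.

The statement of Lemma 6.1 is unchanged by complementing graphs. It therefore also holds for the increasing property $f^*(G)=1-f(\overline G)$. Part 1 for $f^*$ is part 2 for $f$. ∎

Let $z$ be least with $\binom z2\ge m_1+12\tau n$. Then $\binom z2\le m_1+13\tau n$. Since $\binom n2\ge m_0$, we get
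$$(n-z)n\ \ge\ \binom n2-\binom z2\ \ge\ 40\tau n.$$
Partition $[n]$ into $U,Z,I$ with $|U|=16\tau$, $|Z|=z$, and $|I|\ge24\tau$. The claim has two consequences.

**(a)** *A graph with $k$ universal vertices and a clique on $z$ other vertices has $f=1$.* To see this, apply part 1 to a $z$-clique with all other vertices isolated, and use monotonicity.

**(b)** *Suppose every edge of a graph meets $U$ or lies inside $Z$, and $k$ vertices of $I$ are isolated. Then $f=0$.* To see this, let $H$ have $16\tau+k$ universal vertices, a clique on $z+k$ other vertices, and no further edges. Then $e(H)\le\binom z2+28\tau n\le m_0-12\tau n$, so part 2 applies. Whichever $k$ vertices are isolated, the result contains a copy of the given graph.

Now split $U$ into halves $U_1,U_2$, and split $I$ into parts $I_1,I_2$ of size at least $8\tau$. Let $J$ consist of a clique on $U\cup Z$, all edges between $U_1$ and $I_1$, and all edges between $U_2$ and $I_2$.

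Suppose $f(J)=0$. Delete the edges to $I$ at $\tau$ vertices of $U_1$. The value remains $0$. Apply Lemma 6.2 a total of $k$ times with $R=U$ and $P_i=I_i$. This is allowed because we start with $\tau$ vertices of type $00$ and at least $7\tau$ of each of the types $10$ and $01$. The result has $k$ universal vertices and the clique $Z$, contradicting (a).

Suppose $f(J)=1$. Join $\tau$ vertices of $I_1$ to all of $U_2$, so that they have type $11$ for $R=I$ and $P_i=U_i$. The value remains $1$. Apply Lemma 6.2 a total of $k$ times. The result has $k$ isolated vertices in $I$, contradicting (b). ∎

**Optimality of Theorem 4?** For $2\le k\le n/4$, consider the property of having at least $kn$ edges or a universal vertex. Here $m_1=n-1$ and $m_0=kn-1$. In one pass, count the edges and run the Misra–Gries algorithm [MG82] on their endpoints with $4k$ counters. If there are fewer than $kn$ edges, every universal vertex is among the stored candidates. A second pass checks their degrees. The cost is $O(k\log n)$, against the lower bound $\Omega(k)$.

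## Appendix A: Simulating the Decision Tree in a Stream

We prove part 2 of Theorem 2. The algorithm follows an optimal decision tree and stores the answers received so far. This takes $O(D(f)\Delta\log n)$ bits. A $\mathsf{Count}$ query takes one pass and one counter.

For a $\mathsf{Next}$ query, let $I$ be an interval of vertices, and choose independent uniform bits $r_u$. In one pass we can compute
$$\sum_{u\in I}r_u(\deg(u)-a)\pmod q.$$
This is zero if every degree in $I$ is congruent to $a$. Otherwise it is nonzero with probability at least $1/2$. Running $O(\log n)$ copies in parallel reduces the error to $n^{-10}$. Binary search then answers the query in $O(\log n)$ passes.

For $\mathsf{Nbr}(v)$, apply the same search at most $\Delta+1$ times to row $v$ of the adjacency matrix, working modulo two.

Since $D(f)\le n$, a union bound shows that all answers are correct with probability at least $9/10$. The space and the number of passes are both $((D(f)+1)\Delta\log n)^{O(1)}$. Every maintained quantity is an affine function of the edge indicators, so deletions are handled by subtraction.

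The free random string can be removed in the usual non-uniform way [New91]. The output depends only on the final graph and the random string, and there are at most $2^{n^2}$ graphs. By a Chernoff bound and a union bound, some fixed list of $O(n^2)$ strings gives error at most $1/3$ on every graph. The algorithm stores a random index into this list, which takes $O(\log n)$ bits. ∎
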